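\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\let\pa\partial
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\D}{{\mathcal D}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
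\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Compressible gas with thermal noise]{Global strong solutions for the one-dimensional compressible Landau--Lifshitz--Navier--Stokes system via entropy production and monotone truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60H15, 35R60, 76N10, 35Q35}
\keywords{Fluctuating hydrodynamics, compressible Navier--Stokes--Fourier system, thermal noise, strong solutions, entropy method, It\^o--Stratonovich correction}

\begin{abstract}
We study the Landau--Lifshitz equations of fluctuating hydrodynamics for a compressible, viscous, heat-conducting ideal gas on the one-dimensional torus. The random stress and heat flux are white in time, correlated in space and of arbitrary intensity, and they carry a $\lambda$-modified It\^o--Stratonovich correction. For $\lambda\ge\frac12$, which includes the Stratonovich equation, we prove existence, pathwise uniqueness and continuous dependence of global strong solutions for arbitrarily large $H^1$ data. Neither vacuum nor concentration of mass occurs in finite time, while the temperature is allowed to vanish. This extends the theorem of Kazhikhov and Shelukhin to a gas with thermal noise. The range of $\lambda$ is optimal: for every $\lambda\in[0,\frac12)$ there are data without a strong solution, even locally in time. The proof rests on an exact formula for the noise-induced entropy production and on a truncation of the heating terms that preserves their monotonicity.
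\end{abstract}

\maketitle

\section{Introduction}

Landau and Lifshitz \cite{LL} proposed to describe thermal fluctuations in a fluid by adding random terms to the viscous stress and to the heat flux, with strengths fixed by the fluctuation--dissipation relation. For an ideal gas on the torus $\T=\R/\Z$, their system reads
\begin{equation}\label{eq:euler}
\begin{aligned}
\dd\rho+\pa_y(\rho u)\dt&=0,\\
\dd(\rho u)+\pa_y\big(\rho u^2+p-\mu\pa_yu\big)\dt&=\pa_y\big(\sqrt{2\theta}\circ_\lambda\dd W_1\big),\\
\dd(\rho E)+\pa_y\big((\rho E+p)u-\mu u\pa_yu-\kappa\pa_y\theta\big)\dt&=\pa_y\big(u\sqrt{2\theta}\circ_\lambda\dd W_1+\theta\circ_\lambda\dd W_2\big).
\end{aligned}
\end{equation}
Here $\rho$, $u$, $\theta$ are the density, velocity and temperature, $p=(\gamma-1)\rho\theta$ is the pressure, and $E=\theta+\frac12u^2$ is the specific energy. The viscosity $\mu$ and the conductivity $\kappa$ are positive constants. In the physical model, $W_1$ and $W_2$ are independent space-time white noises, with intensities proportional to $\mu$ and $\kappa$. The nonlinear terms are then undefined, and simulations cut the noise off at the grid scale \cite{BGW,DVGB}. As in \cite{FG,GSW,Hub}, we take the noises to be correlated in space. They are spatially homogeneous, and their variances $F_1$, $F_2$ are arbitrary.

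The symbol $\circ_\lambda$ has the same meaning as in \cite{Hub}. If $\sum_kV_k\,\dd\beta_k$ is the noise term in the variables $(\rho,\rho u,\rho E)$, we take the It\^o integral and add the drift $\lambda\mathcal T$, where
\begin{equation}\label{eq:T}
\mathcal T:=\sum_k\mathrm DV_k\,V_k=\Big(0,\ \pa_y\Big(\frac{F_1}\rho\pa_yu\Big),\ \pa_y\Big(\frac{F_1}\rho u\pa_yu+\frac{F_1+F_2}\rho\pa_y\theta\Big)\Big).
\end{equation}
The equality holds for $\theta>0$, and the right-hand side defines $\mathcal T$ in general. The values $\lambda=0,\frac12,1$ give the It\^o, Stratonovich and Klimontovich interpretations.

We normalize the total mass to one and pass to the Lagrangian mass coordinate $x\in\T$. Let $X(t,x)$ be the position of the particle $x$, let $v=X_x=1/\rho$ be the specific volume, and set $\psi=\sqrt{2\theta}$ and $r=\frac12(\gamma-1)$. Then \eqref{eq:euler}--\eqref{eq:T} becomes the It\^o system
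\begin{equation}\label{eq:main}
\begin{aligned}
\dd X&=u\dt,\\
\dd u&=\pa_x\big(\sigma\dt+\psi\,\dd W_1(X)\big),\\
\dd E&=\pa_x\big((u\sigma+\kappa_\lambda\theta_x)\dt+u\psi\,\dd W_1(X)+\theta\,\dd W_2(X)\big),
\end{aligned}
\end{equation}
where $\sigma=\mu_\lambda u_x-p$, $p=r\psi^2/v$, and
\[
\mu_\lambda=\mu_\lambda(v)=\frac\mu v+\lambda F_1,\qquad \kappa_\lambda=\kappa_\lambda(v)=\frac\kappa v+\lambda(F_1+F_2).
\]
Without noise, global well-posedness for large data is the classical theorem of Kazhikhov and Shelukhin \cite{KS}. We determine for which $\lambda$ it survives the addition of thermal noise.
\begin{itemize}
\item For $\lambda\ge\frac12$, system \eqref{eq:main} has a unique global strong solution for all $H^1$ data and all noise intensities (Theorem~\ref{thm:main}).
\item For $\lambda<\frac12$, there are such data for which no strong solution exists on any time interval (Theorem~\ref{thm:non}).
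\item For $\lambda\ge1$, the physical entropy stays finite if it is finite initially (Proposition~\ref{prop:klim}).
\end{itemize}

Earlier work on stochastic compressible fluids concerns other types of noise. Barotropic gases in one dimension with a random body force are studied in \cite{TF,CGT}. Breit and Feireisl \cite{BF} constructed weak martingale solutions for the Navier--Stokes--Fourier system with a random force and a random heat source, and transport noise for barotropic flows is treated in \cite{BFHZ,BFHM}. The closest result is due to Gess, Sauerbrey and Wu \cite{GSW}, who consider the \emph{incompressible} version of \eqref{eq:euler} on $\T^3$ with Stratonovich noise. They obtain global weak martingale solutions, for which the temperature equation is relaxed to an inequality, local strong solutions with positive temperature, and weak--strong uniqueness. To our knowledge, global existence for the compressible system with thermal noise was open in every dimension and for every solution concept.

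System \eqref{eq:main} poses two main difficulties. First, the stress noise enters the temperature equation as $\psi u_x\,\dd W_1$. The temperature therefore behaves like a squared Bessel process, no minimum principle is available, and the coefficient $\sqrt{2\theta}$ is not Lipschitz continuous. Second, the argument of \cite{KS} uses the physical entropy to bound $v$, and then uses $L^2$ estimates for $E$ and $u^2$. With noise, each of these estimates acquires gradient terms of the wrong sign, which the dissipation does not dominate when $v$ or $F_1$ is large.

Our starting point is an idea that Huber \cite{Hub} used for the stochastic Shigesada--Kawasaki--Teramoto system. One keeps $\lambda$ as a parameter, computes exactly the entropy produced by the noise and its correction, and reads off the sign of the singular terms. In \cite{Hub} this gives existence for $\lambda>\frac12$ and small noise. We do the computation for the family of entropies $-\int\theta^\alpha\dx$ (Lemma~\ref{lem:P}). The physical entropy, which corresponds to $\alpha=0$, has the right sign only for $\lambda\ge1$. For $\alpha=\frac12$ the singular terms are a multiple of $\frac12-\lambda$, and this is the only exponent that reaches the Stratonovich value. The entropy $-\int\psi\dx$, the variable $\psi$, and the use of the $L^2$ distance between two pairs $(u,\psi)$ were introduced for the incompressible system in \cite{GSW}. We also use the representation of $v$ from \cite{KS}.

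Three further ingredients lead to global strong solutions.
\begin{enumerate}[label=(\roman*)]
\item Along each particle path, the stochastic integral in the representation of $v$ has quadratic variation $F_1\int\psi^2\dt$. Where $v$ is small, the pressure integral $r\int\psi^2/v\dt$ dominates it. This controls the pressure work before any pointwise bound on $v$ is known.
\item In the variables $(u,\psi)$, the dissipative terms form a monotone operator up to and including $\psi=0$ (Lemma~\ref{lem:mono}). This extends the classical contraction of the heat flow in the Hellinger distance, see \cite{LS}. It gives uniqueness without a lower bound on the temperature, and its differentiated form gives the $H^1$ estimate.
\item As in \cite{BHJ,Hub}, the approximation must preserve the entropy estimate. Here it must also preserve the monotonicity. Instead of regularizing the entropy variable, we truncate the dual representation $q^2/s=\sup_a(2aq-a^2s)$, which is familiar from optimal transport \cite{BB}.
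\end{enumerate}

\emph{Structural and technical hypotheses.} The restriction $\lambda\ge\frac12$ is structural, by Theorem~\ref{thm:non}. The spatial correlation and homogeneity of the noise, and the dimension one, are essential for our proof. The $C^3$ regularity of the noise is technical. No smallness condition is imposed.

The paper is organized as follows. Section~\ref{sec.main} contains the assumptions and the main results. The equation for $\psi$ and the truncation are introduced in Section~\ref{sec.op}, and the truncated system is solved locally in Section~\ref{sec.approx}. In Section~\ref{sec.uniform} we derive uniform estimates and prove Theorem~\ref{thm:main}. Section~\ref{sec.lambda} explains the role of $\lambda$ and proves Theorem~\ref{thm:non}. Open questions are listed in Section~\ref{sec.outlook}, and three technical lemmas are proved in Appendix~\ref{app}.

\section{Notation and main result}\label{sec.main}

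\subsection{Notation and stochastic framework}

Function spaces are taken over $\T$. We write $\|\cdot\|_q$ for the $L^q$ norm, $\|\cdot\|=\|\cdot\|_2$, $\int f=\bar f=\int_\T f\dx$, $\Pi f=f-\bar f$, and $s_\pm=\max\{\pm s,0\}$. We set $w=(u,\psi)$ and $\xi=X-x$. We use the inequalities
\begin{equation}\label{eq:agmon}
\|f\|_\infty^2\le C\|f\|\,\|f\|_{H^1},\qquad \|f_x\|_\infty^2\le C\|f_x\|\,\|f_{xx}\|,
\end{equation}
and the fact that $H^1$ is an algebra.

We fix a filtered probability space satisfying the usual conditions, with independent Brownian motions $\beta_k,\tilde\beta_k$, $k\in\N$. The letter $M$ denotes a continuous real local martingale with $M_0=0$, which may change from line to line. It\^o's formula is used in its variational form \cite[Theorem 4.2.5]{LR}, or pointwise in $x$ together with the stochastic Fubini theorem. When a drift term lies only in $L^1$ in space and time, the process is continuous in $(t,x)$, and the formula follows by mollifying in $x$. We often use the following form of Lenglart's inequality \cite{Len}.

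\begin{lemma}\label{lem:leng}
Let $N$ and $A$ be continuous adapted processes on a stochastic interval, with $A$ nondecreasing and $0\le N\le A+M$. Then, for $a,b>0$,
\[
\Prob(\sup N\ge a)\le\frac ba+\Prob(\sup A>b).
\]
\end{lemma}

\begin{proof}
On $\{A_0\le b\}$, stop when $A$ exceeds $b$. Up to this time $b+M$ is a nonnegative supermartingale that dominates $N$. Apply the maximal inequality.
\end{proof}

\subsection{Assumptions}

\begin{assumption}\leavevmode
\begin{enumerate}[label=\normalfont(A\arabic*)]
\item\label{A1} Coefficients: $\mu,\kappa,r>0$ and $\lambda\ge0$ are constants.
\item\label{A2} Noise: $W_1=\sum_ke_k\beta_k$ and $W_2=\sum_kf_k\tilde\beta_k$, where $\sum_k(\|e_k\|_{C^3}^2+\|f_k\|_{C^3}^2)<\infty$ and
\[
\sum_ke_k(y)e_k(y')=Q_1(y-y'),\qquad\sum_kf_k(y)f_k(y')=Q_2(y-y')
\]
for some functions $Q_1,Q_2$. We set $F_j=Q_j(0)$, $G_j=-Q_j''(0)$ and assume $F_1>0$.
\item\label{A3} Initial data: $X_0=x+\xi_0$, $u_0$ and $\theta_0\ge0$ are deterministic, $v_0=1+\pa_x\xi_0>0$, and for some $C_0<\infty$,
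\[
\|\xi_0\|_{H^2}+\|1/v_0\|_\infty+\|u_0\|_{H^1}+\|\sqrt{2\theta_0}\|_{H^1}\le C_0 .
\]
\end{enumerate}
\end{assumption}

\begin{remark}[Discussion of the assumptions]
Assumption~\ref{A2} holds for white noise convolved with any nonzero smooth kernel. The functions $Q_j$ are even and of class $C^6$, so that
\begin{equation}\label{eq:Q}
|F_j-Q_j(z)|+|G_j+Q_j''(z)|\le Cz^2,\qquad|Q_j'(z)|\le C|z| .
\end{equation}
Moreover, $\sum_ke_k^2=F_1$, $\sum_ke_ke_k'=0$ and $\sum_k(e_k')^2=G_1$, and likewise for $f_k$. From now on $e_k$ and $f_k$ are evaluated at $X(t,x)$, so that $(e_k)_x=ve_k'$. Assumption~\ref{A3} contains all data $(v_0,u_0,\theta_0)\in H^1$ with $v_0,\theta_0>0$ and $\int v_0=1$, which is the regularity class of \cite{KS}.
\end{remark}

\subsection{Main results}

\begin{definition}[Strong solution]\label{def:sol}
Let $\tau$ be a bounded stopping time. A \emph{strong solution} of \eqref{eq:main} on $[0,\tau]$ is a progressively measurable process $(X,u,\theta)$ with $\theta\ge0$ such that, almost surely,
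\begin{equation}\label{eq:reg}
\begin{gathered}
\xi\in C([0,\tau];H^2),\qquad v=X_x>0\ \text{ on }[0,\tau]\times\T,\\
w\in C([0,\tau]\times\T)\cap L^\infty(0,\tau;H^1)\cap L^2(0,\tau;H^2),
\end{gathered}
\end{equation}
and the time-integrated form of \eqref{eq:main}, with the data of \ref{A3}, holds in $L^2$ for all $t\le\tau$. The solution is \emph{global} if it is a strong solution on $[0,T]$ for every $T>0$.
\end{definition}

\begin{theorem}[Global well-posedness]\label{thm:main}
Let \ref{A1}--\ref{A3} hold and let $\lambda\ge\frac12$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item System \eqref{eq:main} has a global strong solution.
\item Every strong solution on $[0,\tau]$ with the same data coincides with it on $[0,\tau]$ almost surely.
\item Let $(X_0^j,u_0^j,\theta_0^j)$ satisfy \ref{A3} with a common $C_0$, and let $(\xi_0^j,w_0^j)\to(\xi_0,w_0)$ in $H^1\times L^2$. Then, for every $T$, $(v^j,u^j,\theta^j)\to(v,u,\theta)$ uniformly on $[0,T]\times\T$, in probability.
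\end{enumerate}
\end{theorem}

\begin{theorem}[Nonexistence below the Stratonovich value]\label{thm:non}
Let \ref{A1}--\ref{A3} hold with $\lambda<\frac12$, $v_0\in H^2$ and $\theta_0>0$. Suppose that on an open interval $I\subset\T$,
\[
\frac1{v_0}<\Big(\frac12-\lambda\Big)\min\Big\{\frac{F_1}\mu,\frac{F_1+F_2}\kappa\Big\}\qquad\text{and}\qquad u_0\notin H^2_{\rm loc}(I).
\]
If \eqref{eq:main} has a strong solution on $[0,\tau]$, then $\tau=0$ almost surely.
\end{theorem}

Such data exist for all values of the parameters, since $v_0$ may be large on a short interval.

\begin{remark}[Eulerian form]
By \eqref{eq:reg}, $X(t,\cdot)$ is a $C^1$ diffeomorphism of $\T$. For $\varphi\in C^\infty(\T)$ we have $\pa_t\varphi(X)=u\varphi'(X)$ and $\pa_x\varphi(X)=v\varphi'(X)$. Applying the product rule to $\int\varphi(X)$, $\int u\varphi(X)$ and $\int E\varphi(X)$, and substituting $y=X(t,x)$, gives the weak form of \eqref{eq:euler}--\eqref{eq:T}. In particular, mass, momentum and energy are conserved pathwise.
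\end{remark}

\section{Operator setup}\label{sec.op}

In Sections~\ref{sec.op}--\ref{sec.uniform} we assume $\lambda\ge\frac12$.

\subsection{The equation for the square root of the temperature}

We set $G_0=\frac12G_1+\frac18G_2$ and
\begin{equation}\label{eq:star}
\mu_*=\mu_\lambda-\frac{F_1}2,\qquad\kappa_*=\kappa_\lambda-\frac{F_1+F_2}2,\qquad P=(P_1,P_2)=\big(\sqrt{\mu_*}\,u_x,\sqrt{\kappa_*}\,\psi_x\big).
\end{equation}
Since $\lambda\ge\frac12$, we have $\mu_*\ge\mu/v$ and $\kappa_*\ge\kappa/v$. Consider the system
\begin{equation}\label{eq:S}
\begin{aligned}
\dd X&=u\dt,\qquad \dd u=\sigma_x\dt+\sum_k(\psi e_k)_x\,\dd\beta_k,\\
\dd\psi&=\Big((\kappa_\lambda\psi_x)_x+g-\frac{r\psi u_x}v-G_0v^2\psi\Big)\dt+\sum_ku_xe_k\,\dd\beta_k+\sum_k\Big(\psi_xf_k+\frac12\psi(f_k)_x\Big)\dd\tilde\beta_k .
\end{aligned}
\end{equation}
Formally, \eqref{eq:main} is \eqref{eq:S} with $g=|P|^2/\psi$. The following notion covers both the exact and the approximate solutions.

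\begin{definition}\label{def:source}
A \emph{solution with source} on $[0,\tau]$ is a progressively measurable process $(X,u,\psi,g)$, with $\psi$ of either sign, that satisfies \eqref{eq:reg}, solves \eqref{eq:S} in the sense of distributions, and for which, almost surely,
\[
0\le g\in L^1((0,\tau)\times\T),\qquad\delta:=|P|^2-\psi g\ge0 .
\]
We call $\delta$ the \emph{defect}, and we set $\theta=\frac12\psi^2$ and $E=\frac12|w|^2$.
\end{definition}

\begin{lemma}\label{lem:equiv}
\begin{enumerate}[label=\normalfont(\roman*)]
\item A solution with source satisfies the last equation of \eqref{eq:main} with the additional term $-\delta\dt$ on the right-hand side. In particular,
\begin{equation}\label{eq:energy}
\frac12\|w(t)\|^2+\int_0^t\!\!\int\delta\ds=\frac12\|w_0\|^2 .
\end{equation}
\item A strong solution of \eqref{eq:main} is a solution with source, with $g=\one_{\{\psi>0\}}|P|^2/\psi$ and $\delta=0$.
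\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{app}.

Next we recall the representation of $v$. Let $\Phi(v)=\mu\log v+\lambda F_1v$, so that $\Phi'=\mu_\lambda$. Let $U$ be the primitive of $\Pi u$ with zero mean, and define
\begin{equation}\label{eq:Lambda}
Z(t)=\sum_k\int_0^t\psi e_k\,\dd\beta_k,\qquad\Lambda(t)=\Phi(v_0)-U_0+\int_0^tp\ds-Z(t).
\end{equation}
Since $\mu_\lambda u_x=\pa_t\Phi(v)$, the momentum equation is equivalent to
\begin{equation}\label{eq:kazh1}
\mu_\lambda v_x=\Phi(v_0)_x+u-u_0+\int_0^tp_x\ds-Z_x .
\end{equation}
As $\bar u$ is constant in time, integration in $x$ gives
\begin{equation}\label{eq:kazh}
\Pi\Lambda=\Pi\Phi(v)-U .
\end{equation}

\subsection{Monotonicity and truncation}

For two sets of variables, one of them marked by a hat, we write $[f]=f-\hat f$.

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $\psi,\hat\psi\in[-L,L]$, $P,\hat P\in\R^2$ and $g,\hat g\ge0$, and assume that $\delta=|P|^2-\psi g$ and $\hat\delta=|\hat P|^2-\hat\psi\hat g$ are nonnegative. Then there are $c_L,C_L>0$, depending only on $L$, such that
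\[
|[P]|^2-[\psi][g]\ge c_L|\hat\psi P-\psi\hat P|^2-C_L\mathcal R,
\]
where
\[
\mathcal R=\delta+\hat\delta+(\delta+\hat\delta)^{1/2}(|P|+|\hat P|)+(\psi_-+\hat\psi_-)\big(g+\hat g+|P|^2+|\hat P|^2\big).
\]
\end{lemma}

For $n\in\N$ and $(s,q)\in\R^2$ we define the truncation
\[
\Gamma_n(s,q)=\max_{|a|\le n}(2aq-a^2s).
\]
The maximum is attained at $a_n(s,q)=q/s$ if $|q|<ns$, and at $a_n(s,q)=n\sgn q$ otherwise, where $\sgn0=1$.

\begin{lemma}[Truncation]\label{lem:trunc}
The function $\Gamma_n$ is globally Lipschitz continuous, and
\begin{equation}\label{eq:gamma}
\Gamma_n\ge n^2s_-,\qquad0\le q^2-s\Gamma_n\le n^{-2/3}(\Gamma_n+q^4)+s_-\Gamma_n .
\end{equation}
If $\psi,q\in H^1$ and $a=a_n(\psi,q)$, then
\begin{equation}\label{eq:chain}
\pa_x\Gamma_n(\psi,q)=2aq_x-a^2\psi_x\quad\text{a.e.}
\end{equation}
If in addition $q=b\psi_x$ with $0<b\in H^1$, then
\begin{equation}\label{eq:coerc}
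\int b\,(q_x-a\psi_x)^2\ge\int b\,q_x^2 .
\end{equation}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app}.

\section{Existence of approximate solutions}\label{sec.approx}

The approximate problem is system \eqref{eq:S} with $\psi(0)=\sqrt{2\theta_0}$ and
\begin{equation}\label{eq:gn}
g=\Gamma_n(\psi,P_1)+\Gamma_n(\psi,P_2).
\end{equation}
We solve it with the following special case of a theorem of Agresti and Veraar.

\begin{theorem}[{\cite[Theorem 3.3]{AV}}]\label{thm:AV}
Let $V\hookrightarrow H\hookrightarrow V^*$ be a Gelfand triple of Hilbert spaces, and let $W$ be a cylindrical Brownian motion on $\ell^2$. Let
\[
A_0:H\to\mathcal L(V,V^*),\qquad B_0:H\to\mathcal L(V,\mathcal L_2(\ell^2,H)),\qquad F:H\to V^*
\]
be Lipschitz continuous on bounded sets. Assume that for every $R$ there are $c_R,C_R>0$ such that
\[
\langle A_0(z)\tilde z,\tilde z\rangle-\tfrac12\|B_0(z)\tilde z\|_{\mathcal L_2(\ell^2,H)}^2\ge c_R\|\tilde z\|_V^2-C_R\|\tilde z\|_H^2\qquad\text{for }\|z\|_H\le R,\ \tilde z\in V.
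\]
Then for each $z_0\in H$ the equation $\dd z+A_0(z)z\dt=F(z)\dt+B_0(z)z\,\dd W$, $z(0)=z_0$, has a unique maximal solution $z\in C([0,\zeta);H)\cap L^2_{\rm loc}([0,\zeta);V)$. Almost surely on $\{\zeta<\infty\}$,
\[
\sup_{t<\zeta}\|z\|_H^2+\int_0^\zeta\|z\|_V^2\dt=\infty .
\]
\end{theorem}

\begin{proposition}\label{prop:local}
For every $n$, problem \eqref{eq:S}, \eqref{eq:gn} has a solution on a stochastic interval $[0,\zeta_n)$, with $v>0$, $\xi\in C([0,\zeta_n);H^2)$ and $w\in C([0,\zeta_n);H^1)\cap L^2_{\rm loc}([0,\zeta_n);H^2)$. It is a solution with source on compact subintervals. Almost surely on $\{\zeta_n<\infty\}$,
\[
\sup_{t<\zeta_n}\big(\|\log v\|_{H^1}+\|w\|_{H^1}\big)+\int_0^{\zeta_n}\|w_{xx}\|^2\dt=\infty .
\]
\end{proposition}

\begin{proof}
We treat $\ell=\log v$ as an independent unknown with $\dd\ell=e^{-\ell}u_x\dt$, and we write $ve_k'$, $vf_k'$ for $(e_k)_x$, $(f_k)_x$ in the noise. Let $z=(\xi,\ell,u,\psi)$ and
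\[
V=(H^1)^2\times(H^2)^2,\qquad H=(H^1)^4,\qquad V^*=(H^1)^2\times(L^2)^2 .
\]
We set
\begin{align*}
A_0(z)\tilde z&=-\big(\tilde u,\ e^{-\ell}\tilde u_x,\ (\mu_\lambda(v)\tilde u_x)_x,\ (\kappa_\lambda(v)\tilde\psi_x)_x\big),\\
F(z)&=\big(0,\ 0,\ -p_x,\ g-r\psi u_x/v-G_0v^2\psi\big).
\end{align*}
We let $B_0(z)\tilde z$ be the noise coefficient of \eqref{eq:S}, with $\tilde w$ in place of $w$ and with $X$, $v$ taken from $z$. These maps are Lipschitz continuous on bounded sets, because $H^1$ is an algebra, $\Gamma_n$ is Lipschitz continuous, and \ref{A2} holds. The terms that are quadratic in second derivatives give, for $\|z\|_H\le R$,
\[
\langle A_0(z)\tilde z,\tilde z\rangle-\tfrac12\|B_0(z)\tilde z\|_{\mathcal L_2(\ell^2,H)}^2\ge\int\big(\mu_*\tilde u_{xx}^2+\kappa_*\tilde\psi_{xx}^2\big)-C_R\big(\|\tilde w_x\|_\infty+\|\tilde z\|_H\big)\|\tilde z\|_V .
\]
Coercivity follows from \eqref{eq:agmon} and Young's inequality, so Theorem~\ref{thm:AV} applies. Since $\pa_t(1+\xi_x-e^\ell)=0$, we have $v=X_x$. Also $\|\xi(t)\|_{H^1}\le C_0+\int_0^t\|u\|_{H^1}\ds$, which gives the stated blow-up criterion. Finally, $g\ge0$ and $\delta\ge0$ by \eqref{eq:gamma}.
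\end{proof}

\section{Uniform estimates}\label{sec.uniform}

We fix $T$ and $C_0$, consider the solution of Proposition~\ref{prop:local} on $[0,T\wedge\zeta_n)$, and drop the index $n$. Constants $C$ depend only on $T$, $C_0$, the coefficients and the noise. The letter $K$ denotes a continuous, adapted, nondecreasing process $K\ge1$, which may change from line to line, such that
\[
\Prob(\sup K>L)\to0\quad\text{as }L\to\infty,\quad\text{uniformly in $n$ and in the data satisfying \ref{A3}}.
\]
Sums, products and exponentials of such processes are of the same type. By Lemma~\ref{lem:leng},
\begin{equation}\label{eq:rule}
0\le N\le K+M\quad\text{implies}\quad N\le K
\end{equation}
for continuous adapted $N$. From \eqref{eq:energy} we know that $\|w\|+\int_0^t\!\int\delta\ds\le C$. We set
\[
\Psi=1+\|\psi\|_\infty,\qquad\D=\int\frac{|w_x|^2}{v(1+|\psi|)} .
\]

\begin{lemma}[Integral bounds]\label{lem:first}
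It holds that
\[
\|v\|+\|\log v\|_1+\|\Phi(v)-\Lambda\|_\infty+\int_0^t\|\psi/v\|^2\ds\le K .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a virial identity.} Let $\mathcal H(v)=\mu(v-1-\log v)+\frac12\lambda F_1(v-1)^2$, so that $\mathcal H'=(v-1)\mu_\lambda$. We test the momentum equation with $\Pi\xi$. Since $\pa_x\Pi\xi=v-1$, $\pa_t\Pi\xi=\Pi u$ and $vp=r\psi^2$, we obtain
\[
\dd\int\big(\mathcal H(v)+u\,\Pi\xi\big)+\Big(\int p\Big)\dt=\big(\|\Pi u\|^2+r\|\psi\|^2\big)\dt+\dd M .
\]
Here $\|\Pi\xi\|_\infty\le\|v-1\|_1\le2$. Hence $\int\mathcal H(v)+\int_0^t\!\int p\ds\le C+M$, and \eqref{eq:rule} yields
\[
\|v\|+\|\log v\|_1+\int_0^t\!\!\int p\ds\le K .
\]
The quadratic variation of $\bar Z$ is at most $F_1\int_0^t\|\psi\|^2\ds\le C$, so $|\bar Z|\le K$ and $|\bar\Lambda|\le K$. As $\|U\|_\infty\le C$, identity \eqref{eq:kazh} gives $\|\Phi(v)-\Lambda\|_\infty\le K$.

\emph{Step 2: the pressure dominates the noise at high density.} For fixed $x$, the process $Z(\cdot,x)$ has quadratic variation $F_1\int_0^t\psi^2\ds$. By \eqref{eq:Lambda} and It\^o's formula,
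\[
\dd\int e^{-\Lambda/\mu}=\int e^{-\Lambda/\mu}\,\psi^2\Big(\frac{F_1}{2\mu^2}-\frac r{\mu v}\Big)\dt+\dd M .
\]
If $v\le r\mu/F_1$, the bracket is at most $-r/(2\mu v)$. If $v>r\mu/F_1$, then $e^{-\Lambda/\mu}\le K$ by Step~1. Therefore
\[
\int e^{-\Lambda/\mu}+\frac r{2\mu}\int_0^t\!\!\int e^{-\Lambda/\mu}\frac{\psi^2}v\ds\le C+K\int_0^t\|\psi\|^2\ds+M,
\]
and the left-hand side is at most $K$ by \eqref{eq:rule}. For $v\le1$, Step~1 gives $1/v\le Ke^{-\Lambda/\mu}$. Thus $\psi^2/v^2\le\psi^2+Ke^{-\Lambda/\mu}\psi^2/v$ everywhere, which proves the last bound.
\end{proof}

\begin{proposition}[Entropy inequality]\label{prop:ent}
It holds that
\[
\int_0^t\Big(\int g+\D+\Psi^2\Big)\ds\le K .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the dissipation.} We have $|P|^2=\psi g+\delta\le(1+|\psi|)(g+\delta)$. With $c_0=\min\{\mu,\kappa\}$, it follows from \eqref{eq:star} and \eqref{eq:energy} that
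\begin{equation}\label{eq:Dg}
c_0\int_0^t\D\ds\le\int_0^t\!\!\int g\ds+C .
\end{equation}
Since $\min_x|\psi|\le\|\psi\|\le C$, the Cauchy--Schwarz inequality gives
\[
\Psi^{3/2}\le C+\frac32\int(1+|\psi|)^{1/2}|\psi_x|\le C+\frac32\D^{1/2}\Big(\int v(1+|\psi|)^2\Big)^{1/2}\le C+C\big(\D\,\Psi\|v\|\big)^{1/2}.
\]
Dividing by $\Psi^{1/2}$ and using Lemma~\ref{lem:first}, we find
\begin{equation}\label{eq:Psi}
\Psi^2\le K(1+\D).
\end{equation}

\emph{Step 2: the entropy balance.} We integrate the equation for $\psi$ over $\T$ and use $|\int\psi|\le C$:
\[
\int_0^t\!\!\int g\ds\le C+\int_0^t\!\!\int\Big(\frac{r|\psi u_x|}v+G_0v^2|\psi|\Big)\ds+M .
\]
By \eqref{eq:Psi} and Young's inequality,
\begin{align*}
r\int\frac{|\psi u_x|}v&\le r\D^{1/2}\big(\Psi\|\psi\|\,\|\psi/v\|\big)^{1/2}\le K(1+\D)^{3/4}\|\psi/v\|^{1/2}\le\frac{c_0}4\D+K\big(1+\|\psi/v\|^2\big),\\
G_0\int v^2|\psi|&\le G_0\|v\|^2\Psi\le\frac{c_0}4\D+K .
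\end{align*}
Together with \eqref{eq:Dg} and Lemma~\ref{lem:first}, this shows $\frac12\int_0^t\!\int g\ds\le K+M$. We conclude by \eqref{eq:rule}, \eqref{eq:Dg} and \eqref{eq:Psi}.
\end{proof}

\begin{proposition}[Bounds on the density]\label{prop:v}
It holds that $K^{-1}\le v\le K$.
\end{proposition}

\begin{proof}
\emph{Step 1: an $L^4$ bound.} Let $m_0=\max v_0\ge1$ and $Z^*(t,x)=\sup_{s\le t}|Z(s,x)|$. Suppose that $v(t,x)>m_0$, and let $t'<t$ be the last time at which $v(\cdot,x)=m_0$. On $[t',t]$ we have $p(\cdot,x)\le r\Psi^2$. By \eqref{eq:Lambda} and Lemma~\ref{lem:first},
\[
\lambda F_1v(t,x)\le\Phi(v(t,x))\le\Phi(m_0)+2K+r\int_0^t\Psi^2\ds+2Z^*(t,x).
\]
Hence $v\le K(1+Z^*)$ everywhere. If we stop when $\int_0^t\Psi^2\ds$ reaches $L$, the Burkholder--Davis--Gundy inequality for fixed $x$ gives $\E\int(Z^*)^4\le CL^2$. By Proposition~\ref{prop:ent} it follows that $\|Z^*\|_4\le K$, and so $\|v\|_4\le K$.

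\emph{Step 2: a uniform bound on $Z$.} By H\"older's inequality and Step~1,
\[
\|v(1+|\psi|)\|_{4/3}\le C\|v\|_4\le K,\qquad\|\psi_x\|_{8/7}^2\le\D\,\|v(1+|\psi|)\|_{4/3}\le K\D .
\]
Since $(\psi e_k)_x=\psi_xe_k+v\psi e_k'$ and $W^{1,8/7}\hookrightarrow H^{3/5}$, we get $\sum_k\|\psi e_k\|_{H^{3/5}}^2\le K(1+\D)$. It\^o's formula in $H^{3/5}$ and Proposition~\ref{prop:ent} give $\|Z\|_{H^{3/5}}^2\le K+M$. As $H^{3/5}\hookrightarrow L^\infty$, we obtain $\|Z\|_\infty\le K$.

The upper bound on $v$ now follows from Step~1. Since $p\ge0$, we have $\Lambda\ge-K$. Hence $\Phi(v)\ge-K$, which is the lower bound.
\end{proof}

\subsection{Higher order uniform estimates}

\begin{proposition}\label{prop:H1}
It holds that
\[
\|v_x\|^2+\|w_x\|^2+\int_0^t\|w_{xx}\|^2\ds\le K .
\]
In particular, $\zeta_n=\infty$ almost surely.
\end{proposition}

\begin{proof}
Fix $L$ and stop when $\|v\|_\infty+\|1/v\|_\infty+\int_0^t(\D+\Psi^2)\ds$ reaches $L$. By Propositions~\ref{prop:ent} and~\ref{prop:v}, this happens with a probability that tends to zero as $L\to\infty$, uniformly in $n$ and the data. Below, $c_L$ and $C_L$ are positive deterministic constants. We set $Y=\|w_x\|^2$ and
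\[
\mathcal L=\big\|(1+|v_x|+|\psi|)|w_x|+(1+|v_x|)(1+\psi^2)\big\|,\qquad\mathcal E=C_L\mathcal L\big(\|w_{xx}\|+\mathcal L\big).
\]

\emph{Step 1: It\^o's formula.} Up to errors bounded by $C_L\mathcal L$ in $L^2$, the drift of $u$ is $\mu_\lambda u_{xx}$, the drift of $\psi$ is $\kappa_\lambda\psi_{xx}+g$, and $P_x$ equals $(\sqrt{\mu_*}\,u_{xx},\sqrt{\kappa_*}\,\psi_{xx})$. Up to errors bounded by $C_L\mathcal L$ in $\ell^2(L^2)$, the $x$-derivatives of the three noise coefficients in \eqref{eq:S} are $\psi_{xx}e_k$, $u_{xx}e_k$ and $\psi_{xx}f_k$. Therefore
\begin{align}
\tfrac12\dd\|u_x\|^2&\le\Big(-\int\mu_\lambda u_{xx}^2+\frac{F_1}2\|\psi_{xx}\|^2+\mathcal E\Big)\dt+\dd M,\label{eq:ux}\\
\tfrac12\dd\|\psi_x\|^2&\le\Big(-\int\kappa_\lambda\psi_{xx}^2+\frac{F_1}2\|u_{xx}\|^2+\frac{F_2}2\|\psi_{xx}\|^2+\int\psi_xg_x+\mathcal E\Big)\dt+\dd M.\nonumber
\end{align}
In the sum, the second-order terms are $-\int(\mu_*u_{xx}^2+\kappa_*\psi_{xx}^2)\le-\|P_x\|^2+\mathcal E$. Let $a^{(j)}=a_n(\psi,P_j)$. By \eqref{eq:chain}, the source term completes a square:
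\[
-|P_x|^2+\psi_xg_x=-\sum_{j=1}^2\big(\pa_xP_j-a^{(j)}\psi_x\big)^2 .
\]
We drop the term $j=1$ and apply \eqref{eq:coerc} with $b=\sqrt{\kappa_*}$ to the term $j=2$. This gives
\[
\tfrac12\dd Y\le\big(-c_L\|\psi_{xx}\|^2+\mathcal E\big)\dt+\dd M .
\]
We add $c_L/F_1$ times \eqref{eq:ux} and use $\mu_\lambda\ge F_1/2$. The result contains the full dissipation $\|w_{xx}\|^2$. By \eqref{eq:agmon} we have $\Psi^4\le C(1+Y)$ and
\[
\mathcal L^2\le C(1+\|v_x\|^2)\big(Y^{1/2}\|w_{xx}\|+1+Y\big)+C\Psi^2Y .
\]
Young's inequality then yields, with a new $c_L$,
\begin{equation}\label{eq:N}
N(t):=1+Y(t)+c_L\int_0^t\|w_{xx}\|^2\ds\le C_L+C_L\int_0^t\big(1+\|v_x\|^4+\Psi^2\big)(1+Y)\ds+M_t .
\end{equation}

\emph{Step 2: the right-hand side is sublinear.} Let $m>N(0)$, and stop in addition when $N$ reaches $m$. Then $\Psi\le Cm^{1/4}$. Since $Y\le L\Psi\D$, we have
\begin{equation}\label{eq:intY}
\int_0^t(1+Y)\ds\le C_Lm^{1/4}.
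\end{equation}
Moreover, $\|p_x\|\le C_L(\Psi Y^{1/2}+\Psi^2\|v_x\|)$ and $\int_0^t\Psi^2\ds\le L$. By \eqref{eq:kazh1}, \eqref{eq:intY} and Gronwall's lemma,
\[
\sup\|v_x\|\le C_L\big(m^{1/8}+\sup\|Z_x\|\big).
\]
It\^o's formula and \eqref{eq:intY} give $\|Z_x\|^2\le C_Lm^{1/4}+M$. By Lemma~\ref{lem:leng}, outside an event of probability at most $C_Lm^{-1/12}$ we have $\sup\|Z_x\|^2\le m^{1/3}$, and hence $\sup\|v_x\|^2\le C_Lm^{1/3}$. Outside this event, the nondecreasing part of the right-hand side of \eqref{eq:N} is at most
\[
C_L\big(m^{2/3}+m^{1/2}\big)m^{1/4}\le C_Lm^{11/12}.
\]
A second application of Lemma~\ref{lem:leng} shows that $N$ reaches $m$ with probability at most $C_Lm^{-1/12}$. Choosing first $L$ and then $m$ large proves the estimate. Since $T$ is arbitrary, Proposition~\ref{prop:local} gives $\zeta_n=\infty$.
\end{proof}

\begin{lemma}[The defect vanishes]\label{lem:defect}
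As $n\to\infty$, we have $\sup_{t\le T}\|\psi_-\|_\infty\to0$ and $\int_0^T\!\int\delta\dt\to0$ in probability.
\end{lemma}

\begin{proof}
By \eqref{eq:agmon} and Proposition~\ref{prop:H1}, $\Psi\le K$, and the function
\[
\Theta=1+|\psi_{xx}|+|v_x||\psi_x|+|w_x|^2
\]
satisfies $\int_0^t\|\Theta\|^2\ds\le K$. By \eqref{eq:gamma} and Proposition~\ref{prop:ent}, $\int_0^t\!\int\psi_-\ds\le Kn^{-2}$. We apply It\^o's formula to $\int\psi_-^4$, which vanishes at $t=0$. The term containing $g$ is nonpositive, so
\[
\int\psi_-^4\le K\int_0^t\!\!\int\psi_-^2\,\Theta\ds+M\le K\Big(\int_0^t\!\!\int\psi_-\ds\Big)^{1/2}+M\le\frac Kn+M .
\]
Thus $n\|\psi_-\|_4^4\le K$. Since $\|\psi_-\|_{H^1}\le K$, the first claim follows from \eqref{eq:agmon}. By \eqref{eq:gamma}, $\delta\le n^{-2/3}(g+|P|^4)+\psi_-g$, which gives the second claim.
\end{proof}

\subsection{Stability}

\begin{proposition}\label{prop:stab}
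Let $(X,u,\psi,g)$ and $(\hat X,\hat u,\hat\psi,\hat g)$ be solutions with source on $[0,\tau]$, $\tau\le T$. Assume that for both of them $v$, $1/v$, $|\psi|$ and $\int_0^\tau\|w_x\|_\infty^2\dt$ are bounded by $L$. Let $\Delta=\|[X]\|_{H^1}^2+\|[w]\|^2$, and let $\mathcal R$ be as in Lemma~\ref{lem:mono}. Then, for all $a,b>0$,
\[
\Prob\Big(\sup_{t\le\tau}\Delta\ge a\Big)\le\frac{C_Lb}a+\Prob\Big(\Delta(0)+\int_0^\tau\!\!\int\mathcal R\dt>b\Big).
\]
\end{proposition}

\begin{proof}
We write $z=[X]$, $J=\hat\psi P-\psi\hat P$ and $\mathfrak m=|[\psi]|+|[v]|+|z|$. We denote by $\mathfrak h$ any process of the form $C_L(1+\|w_x\|_\infty^2+\|\hat w_x\|_\infty^2)$. Since $\sqrt{\mu_*}$ and $\sqrt{\kappa_*}$ are positive and Lipschitz continuous on $[1/L,L]$,
\begin{equation}\label{eq:wron}
|\hat\psi w_x-\psi\hat w_x|\le C_L|J|+\mathfrak h^{1/2}\mathfrak m .
\end{equation}

\emph{Step 1: velocity and temperature.} By It\^o's formula, $\frac12\dd\|[w]\|^2=\int(I_1+I_2+I_3)\dt+\dd M$, where
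\begin{align*}
I_1&=-[\mu_\lambda u_x][u_x]-[\kappa_\lambda\psi_x][\psi_x]+[\psi][g],\\
I_2&=r[\psi^2/v][u_x]-r[\psi u_x/v][\psi]-G_0[v^2\psi][\psi],\\
I_3&=\frac12\sum_k\Big([(\psi e_k)_x]^2+[u_xe_k]^2+\big[\psi_xf_k+\tfrac12\psi(f_k)_x\big]^2\Big).
\end{align*}
The two pressure terms in $I_2$ add up to $r[\psi/v](\hat\psi u_x-\psi\hat u_x)$. Hence, by \eqref{eq:wron},
\[
I_2\le C_L|J|\mathfrak m+\mathfrak h\mathfrak m^2 .
\]
For $I_3$, Assumption~\ref{A2} gives
\begin{align*}
\sum_k[u_xe_k]^2&=F_1[u_x]^2+2\big(F_1-Q_1(z)\big)u_x\hat u_x,\\
\sum_k[(\psi e_k)_x]^2&=F_1[\psi_x]^2+2\big(F_1-Q_1(z)\big)\psi_x\hat\psi_x+G_1[v\psi]^2\\
&\quad+2\big(G_1+Q_1''(z)\big)v\psi\,\hat v\hat\psi-2Q_1'(z)\big(v\psi\hat\psi_x-\hat v\hat\psi\psi_x\big).
\end{align*}
The sum containing $f_k$ is given by the second formula, with $Q_2,F_2,G_2$ in place of $Q_1,F_1,G_1$ and with $\frac12v,\frac12\hat v$ in place of $v,\hat v$. By \eqref{eq:Q} and \eqref{eq:wron},
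\[
I_3\le\frac{F_1}2[u_x]^2+\frac{F_1+F_2}2[\psi_x]^2+C_L|J|\mathfrak m+\mathfrak h\mathfrak m^2 .
\]
The first two terms turn $\mu_\lambda,\kappa_\lambda$ in $I_1$ into $\mu_*,\kappa_*$. We have
\[
[\mu_*u_x][u_x]=[P_1]^2-[\sqrt{\mu_*}]^2u_x\hat u_x,\qquad[\kappa_*\psi_x][\psi_x]=[P_2]^2-[\sqrt{\kappa_*}]^2\psi_x\hat\psi_x .
\]
Using Lemma~\ref{lem:mono} and Young's inequality, we conclude that
\[
I_1+I_2+I_3\le-|[P]|^2+[\psi][g]+C_L|J|\mathfrak m+\mathfrak h\mathfrak m^2\le\mathfrak h\mathfrak m^2+C_L\mathcal R .
\]

\emph{Step 2: volume and position.} We have $|[p]|^2+\sum_k[\psi e_k]^2\le C_L\mathfrak m^2$. By \eqref{eq:Lambda},
\[
\dd\|\Pi[\Lambda]\|^2\le C_L\big(\|\Pi[\Lambda]\|^2+\|\mathfrak m\|^2\big)\dt+\dd M .
\]
Since $\Phi'\ge\lambda F_1$ and $\int[v]=0$, identity \eqref{eq:kazh} gives
\[
\lambda F_1\|[v]\|^2\le\int[v][\Phi(v)]=\int[v]\big(\Pi[\Lambda]+[U]\big).
\]
Hence $\|[v]\|\le C(\|\Pi[\Lambda]\|+\|[u]\|)$. Conversely, $\|\Pi[\Lambda]\|\le C_L(\|[v]\|+\|[u]\|)$. Finally, $\|z\|\le|\bar z|+\|[v]\|$ and $|\pa_t\bar z|\le\|[u]\|$.

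\emph{Step 3: conclusion.} By Step~2, the functional $\mathcal N=\|[w]\|^2+\|\Pi[\Lambda]\|^2+\bar z^2$ is equivalent to $\Delta$, and $\|\mathfrak m\|^2\le C\mathcal N$. Steps~1 and~2 give $\dd\mathcal N\le(\mathfrak h\mathcal N+C_L\int\mathcal R)\dt+\dd M$, so that
\[
e^{-\int_0^t\mathfrak h\ds}\mathcal N(t)\le\mathcal N(0)+C_L\int_0^t\!\!\int\mathcal R\ds+M_t .
\]
Since $\int_0^\tau\mathfrak h\ds\le C_L$, the claim follows from Lemma~\ref{lem:leng}.
\end{proof}

\subsection{Convergence of the approximate solutions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) We apply Proposition~\ref{prop:stab} to the approximate solutions with indices $n$ and $n'$, stopped when one of the bounds required there fails. By Propositions~\ref{prop:v} and~\ref{prop:H1}, the probability of stopping before $T$ is small for large $L$, uniformly in $n$ and $n'$. We have $\Delta(0)=0$. By Propositions~\ref{prop:ent}--\ref{prop:H1} and Lemma~\ref{lem:defect}, $\int_0^T\!\int\mathcal R\dt\to0$ in probability as $n,n'\to\infty$. Hence $(\xi^n,w^n)$ converges in probability in $C([0,T];H^1\times L^2)$ to an adapted process $(\xi,w)$.

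We pass to an almost surely convergent subsequence and use weak lower semicontinuity together with $\Prob(\liminf_nK^n>L)\le\sup_n\Prob(K^n>L)$. It follows that the limit obeys the bounds of Propositions~\ref{prop:v} and~\ref{prop:H1}. By interpolation, $v^n\to v$ and $w^n\to w$ uniformly on $[0,T]\times\T$, and $w_x^n\to w_x$ in $L^2((0,T)\times\T)$, all in probability. Lemma~\ref{lem:defect} shows that $\psi\ge0$, so $\psi=\sqrt{2\theta}$ with $\theta=\frac12\psi^2$.

By Lemma~\ref{lem:equiv}(i), the approximate solutions satisfy \eqref{eq:main} up to the term $-\delta^n\dt$, which vanishes in the limit. The deterministic fluxes converge in $L^2((0,T)\times\T)$, and the noise fluxes converge in $L^2(0,T;\ell^2(L^2))$, in probability. Thus the limit solves \eqref{eq:main} in the sense of distributions. From $\pa_t\xi=u\in L^2(0,T;H^2)$ we get $\xi\in C([0,T];H^2)$. So \eqref{eq:reg} holds, and the equations hold in $L^2$. The approximations do not depend on $T$, so the solution is global.

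(ii) By Lemma~\ref{lem:equiv}(ii), two strong solutions are solutions with source for which $\mathcal R=0$. We stop at level $L$, apply Proposition~\ref{prop:stab} with $b\to0$, and let $L\to\infty$.

(iii) The bounds obtained in (i) are uniform for data with a common $C_0$. Proposition~\ref{prop:stab} with $\mathcal R=0$ gives convergence in probability in $C([0,T];H^1\times L^2)$. Uniform convergence follows from \eqref{eq:agmon}.
\end{proof}

\section{The role of the restriction \texorpdfstring{$\lambda\ge\frac12$}{lambda>=1/2}}\label{sec.lambda}

In this section $\lambda\ge0$ is arbitrary, and $\mu_*,\kappa_*$ are defined by \eqref{eq:star}.

\subsection{The noise-induced entropy production}

For a strong solution, It\^o's formula applied to $\theta=E-\frac12u^2$ gives
\begin{equation}\label{eq:theta}
\begin{aligned}
\dd\theta={}&\Big((\kappa_\lambda\theta_x)_x+\mu_\lambda u_x^2-pu_x-\frac{F_1}2\psi_x^2-G_1v^2\theta\Big)\dt\\
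&+\sum_k\psi u_xe_k\,\dd\beta_k+\sum_k(\theta f_k)_x\,\dd\tilde\beta_k .
\end{aligned}
\end{equation}
Its quadratic variation is
\begin{equation}\label{eq:qv}
\dd\langle\theta\rangle=2\theta\Big(F_1u_x^2+F_2\psi_x^2+\frac12G_2v^2\theta\Big)\dt .
\end{equation}
Let $h_\alpha(\theta)=-\theta^\alpha/\alpha$ for $0<\alpha<1$, and $h_0(\theta)=-\log\theta$. For $\theta>0$, we denote by $\mathfrak P_{\lambda,\alpha}$ the part of the drift of $\int h_\alpha(\theta)$ that is due to the noise and its correction, that is, the terms containing $F_j$ or $G_j$. The next lemma is the analogue for \eqref{eq:main} of the formula in \cite[Section~6]{Hub}.

\begin{lemma}[Exact entropy production]\label{lem:P}
It holds that
\begin{align*}
\mathfrak P_{\lambda,\alpha}=\int\theta^{\alpha-1}\Big\{&(1-\alpha-\lambda)F_1u_x^2+\Big(\big(\tfrac12-2\lambda(1-\alpha)\big)F_1+(1-\alpha)(1-2\lambda)F_2\Big)\psi_x^2\\
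&+\big(G_1+\tfrac12(1-\alpha)G_2\big)v^2\theta\Big\}.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:theta} and \eqref{eq:qv},
\begin{align*}
\mathfrak P_{\lambda,\alpha}={}&\int h_\alpha'(\theta)\Big(\lambda(F_1+F_2)\theta_{xx}+\lambda F_1u_x^2-\frac{F_1}2\psi_x^2-G_1v^2\theta\Big)\\
&+\int\theta h_\alpha''(\theta)\Big(F_1u_x^2+F_2\psi_x^2+\frac12G_2v^2\theta\Big).
\end{align*}
We integrate the first term by parts and insert $h_\alpha'=-\theta^{\alpha-1}$, $h_\alpha''=(1-\alpha)\theta^{\alpha-2}$ and $\theta_x^2=2\theta\psi_x^2$.
\end{proof}

\begin{remark}
The deterministic dissipation carries the weight $1/v$. Before $v$ is known to be bounded, it cannot absorb a positive gradient term in $\mathfrak P_{\lambda,\alpha}$.
\begin{enumerate}[label=(\alph*)]
\item For $\alpha=0$, both gradient terms are nonpositive if and only if $\lambda\ge1$. Difficulties with this entropy for Stratonovich noise were already observed in \cite{GSW}.
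\item For $\alpha=\frac12$, the gradient terms equal $(\frac12-\lambda)\theta^{-1/2}\big(F_1u_x^2+(F_1+F_2)\psi_x^2\big)$. This is the origin of the coefficients \eqref{eq:star}, and it is the sign used in Proposition~\ref{prop:ent}.
\item For $\lambda=\frac12$, they equal $(\frac12-\alpha)F_1\theta^{\alpha-1}(u_x^2-\psi_x^2)$, so only $\alpha=\frac12$ is admissible.
\item For $\lambda<\frac12$, no $\alpha$ is admissible. Indeed, if $1-\alpha\le\lambda$, the coefficient of $\psi_x^2$ is positive.
\end{enumerate}
\end{remark}

\begin{proposition}[Physical entropy]\label{prop:klim}
Let $\lambda\ge1$ and $\log\theta_0\in L^1$. Then the solution of Theorem~\ref{thm:main} satisfies, almost surely and for every $T$,
\[
\sup_{t\le T}\int|\log\theta|+\int_0^T\!\!\int\frac{u_x^2+\psi_x^2}\theta\dt<\infty .
\]
\end{proposition}

\begin{proof}
Let $0<\eta\le1$. By Lemma~\ref{lem:equiv}(ii), the drift of $\int\log(\psi+\eta)$ is
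\[
\int\Big(\frac{g-r\psi u_x/v-G_0v^2\psi}{\psi+\eta}+\frac{(\kappa_\lambda-\frac12F_2)\psi_x^2-\frac12F_1u_x^2-\frac18G_2v^2\psi^2}{(\psi+\eta)^2}\Big).
\]
We have $g\ge\mu_*u_x^2/(\psi+\eta)$, and $\mu_*-\frac12F_1\ge\mu/v$ because $\lambda\ge1$. Therefore
\[
0\le\int\big(1+\psi-\log(\psi+\eta)\big)+\int_0^t\!\!\int\frac{\mu u_x^2+\kappa\psi_x^2}{v(\psi+\eta)^2}\ds\le C+C\int_0^t\!\!\int\Big(\frac{|u_x|}v+v^2\Big)\ds+M,
\]
where $C$ depends on $\|\log\theta_0\|_1$ but not on $\eta$. We apply Lemma~\ref{lem:leng} and let $\eta\to0$ by monotone convergence.
\end{proof}

\subsection{The obstruction at \texorpdfstring{$\lambda<\frac12$}{lambda<1/2}}

For $\lambda<\frac12$, the coefficients $\mu_*$ and $\kappa_*$ are negative at low density, so the stochastic parabolicity condition of \cite{KR} fails. We show that a solution can then exist only if its initial value is locally more regular than $H^1$.

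\begin{proof}[Proof of Theorem~\ref{thm:non}]
Suppose that $\Prob(\tau>0)>0$, and let $\chi\in C_c^\infty(I)$ with $0\le\chi\le1$. By assumption, $\mu_*(v_0)$ and $\kappa_*(v_0)$ are negative on $I$. By continuity, we can shorten $\tau$ without changing the event $\{\tau>0\}$ so that, for a constant $c>0$ and all $t\le\tau$, we have $\psi\ge c$ on $\T$ and $\mu_*,\kappa_*\le-c$ on the support of $\chi$. Applying It\^o's formula to \eqref{eq:theta}, we see that \eqref{eq:S} holds with $g=(\mu_*u_x^2+\kappa_*\psi_x^2)/\psi$.

\emph{Step 1: regularity of $v$.} Identity \eqref{eq:kazh1} holds for every $\lambda\ge0$. It shows that $y=\mu_\lambda v_x$ solves
\[
y(t)=y(0)+u-u_0-Z_x+\int_0^t\Big(\frac{2r\psi\psi_x}v-\frac{r\psi^2}{v^2\mu_\lambda}\,y\Big)\ds .
\]
By \eqref{eq:reg}, $Z$ is continuous in $H^2$, and $y(0)\in H^1$. So this is a linear Volterra equation whose coefficient and forcing are bounded in $H^1$. Hence $y$ is bounded in $H^1$, and $v$ is bounded in $H^2$ on $[0,\tau]$, almost surely.

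\emph{Step 2: difference quotients.} We merge the two families of Brownian motions and write \eqref{eq:S} as
\[
\dd w=(Aw_{xx}+\mathbf f)\dt+\sum_k(B_kw_x+b_k)\,\dd\beta_k,\qquad A=\operatorname{diag}(\mu_\lambda,\kappa_\lambda).
\]
The matrices $B_k$ are $e_k\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $f_k\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$. They are symmetric, and
\[
A-\frac12\sum_kB_k^2=\operatorname{diag}(\mu_*,\kappa_*).
\]
The vectors $b_k$ are $(v\psi e_k',0)$ and $(0,\frac12v\psi f_k')$. The term $\mathbf f$ is a polynomial of degree two in $(v_x,w_x)$ whose coefficients are smooth functions of $(v,\psi)$.

Let $D_h$ be the difference quotient in $x$, and set $q=D_hw_x$ and $N=1+\|\chi q\|^2$. Note that $\|q\|\le\|w_{xx}\|$. We denote by $\mathfrak h$ any process of the form $\mathfrak c\,(1+\|w_{xx}\|^2)$, where $\mathfrak c$ is adapted, almost surely bounded on $[0,\tau]$ and independent of $h$. By Step~1 and \eqref{eq:agmon},
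\begin{align*}
D_h(Aw_{xx}+\mathbf f)&=Aq_x+R_0,&\|\chi R_0\|^2&\le\mathfrak hN,\\
D_h\pa_x(B_kw_x+b_k)&=B_kq_x+R_k,&\sum_{k\ge1}\|R_k\|^2&\le\mathfrak h .
\end{align*}
For the first bound we used $\|D_hA\|_\infty\le\mathfrak c$, $\|w_x\|_\infty^4\le\mathfrak h$ and
\[
|D_h\mathbf f|\le\mathfrak c\,(1+\|w_x\|_\infty)^2\big(|D_hv|+|D_h\psi|\big)+\mathfrak c\,(1+\|w_x\|_\infty)\big(|D_hv_x|+|q|\big).
\]
It\^o's formula gives
\begin{align*}
\frac12\dd N={}&\Big(-\int(\chi^2q)_x\cdot(Aq_x+R_0)+\frac12\sum_k\|\chi(B_kq_x+R_k)\|^2\Big)\dt\\
&+\sum_k\Big(\int\chi^2q\cdot(B_kq_x+R_k)\Big)\dd\beta_k .
\end{align*}
The terms in the drift that are quadratic in $q_x$ add up to at least $c\|\chi q_x\|^2$. By Young's inequality, the whole drift is therefore at least $-\mathfrak hN$. By the symmetry of $B_k$,
\[
\int\chi^2q\cdot B_kq_x=-\frac12\int q\cdot(\chi^2B_k)_x\,q,
\]
so that $\dd\langle N\rangle\le\mathfrak hN\dt$.

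\emph{Step 3: conclusion.} Since $N\ge1$, Step~2 implies
\[
\log N(t)\ge\log N(0)-\int_0^t\mathfrak h\ds+M_t,\qquad\langle M\rangle_t\le\int_0^t\mathfrak h\ds .
\]
As $\int_0^\tau\mathfrak h\ds<\infty$ almost surely, the random variables $S_h=\sup_{t\le\tau}N(0)/N(t)$ are bounded in probability, uniformly in $h$. Moreover,
\[
\tau N(0)\le S_h\int_0^\tau N\dt\le S_h\int_0^\tau\big(1+\|w_{xx}\|^2\big)\dt .
\]
The number $N(0)$ is deterministic and $\Prob(\tau>0)>0$. Hence $\|\chi D_h\pa_xw_0\|$ stays bounded as $h\to0$. Since $\chi$ was arbitrary, $u_0\in H^2_{\rm loc}(I)$, which is a contradiction.
\end{proof}

\section{Conclusion and outlook}\label{sec.outlook}

For a one-dimensional ideal gas with homogeneous correlated thermal noise, the Landau--Lifshitz system is globally well posed for all data in \ref{A3} if and only if $\lambda\ge\frac12$. The following questions are not answered by our results.
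\begin{itemize}
\item \emph{Higher dimensions.} The monotonicity of Lemma~\ref{lem:mono} is purely algebraic, but identity \eqref{eq:kazh} is one-dimensional. In higher dimensions the correction also adds a shear viscosity proportional to $1/\rho$, so that even the construction of weak solutions needs new arguments.
\item \emph{Zeros of the temperature.} We do not know whether a positive initial temperature stays strictly positive. Proposition~\ref{prop:klim} only gives positivity for almost every $x$, and only for $\lambda\ge1$.
\item \emph{White noise and long times.} Our bounds depend on $T$ and on the correlation length of the noise. They give no information on invariant measures or on the white-noise limit.
\end{itemize}

\appendix
\section{Proofs of technical lemmata}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:equiv}]
(i) We have $\dd E=u\,\dd u+\psi\,\dd\psi+\frac12\dd\langle u\rangle+\frac12\dd\langle\psi\rangle$, with
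\[
\dd\langle u\rangle=\big(F_1\psi_x^2+G_1v^2\psi^2\big)\dt,\qquad\dd\langle\psi\rangle=\big(F_1u_x^2+F_2\psi_x^2+\tfrac14G_2v^2\psi^2\big)\dt .
\]
The noise terms add up to $\sum_k(u\psi e_k)_x\,\dd\beta_k+\sum_k(\theta f_k)_x\,\dd\tilde\beta_k$. The terms containing $v^2\psi^2$ cancel by the definition of $G_0$. After we extract $(u\sigma+\kappa_\lambda\theta_x)_x$ from the drift, the terms $\pm pu_x$ cancel, and there remains
\[
-\mu_\lambda u_x^2-\kappa_\lambda\psi_x^2+\psi g+\tfrac12F_1u_x^2+\tfrac12(F_1+F_2)\psi_x^2=-\delta .
\]

(ii) For $0<\eta\le1$, integration by parts gives
\[
\int\frac{\psi_x^4}{(\psi+\eta)^2}=3\int\frac{\psi_x^2\psi_{xx}}{\psi+\eta},
\]
and hence $\|\psi_x^2/(\psi+\eta)\|\le3\|\psi_{xx}\|$, as in \cite{LV}. Thus $\psi_x=0$ a.e.\ on $\{\psi=0\}$, and $\one_{\{\psi>0\}}\psi_x^2/\psi$ is integrable on $(0,\tau)\times\T$.

Let $\phi=(\psi^2+\eta)^{1/2}$ and $\vartheta=\psi/\phi\in[0,1)$, so that $\phi_x=\vartheta\psi_x$. By \eqref{eq:theta}, \eqref{eq:qv} and It\^o's formula,
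\begin{equation}\label{eq:phi}
\begin{aligned}
\dd\phi={}&\Big((\kappa_\lambda\phi_x)_x+g_\eta-\vartheta\,\frac{r\psi u_x}v-\Big(\frac{G_1}2\vartheta+\frac{G_2}8\vartheta^3\Big)v^2\psi\Big)\dt\\
&+\vartheta\sum_ku_xe_k\,\dd\beta_k+\vartheta\sum_k\Big(\psi_xf_k+\frac12\psi(f_k)_x\Big)\dd\tilde\beta_k,
\end{aligned}
\end{equation}
where
\[
g_\eta=\Big(\mu_\lambda-\frac{F_1}2\vartheta^2\Big)\frac{u_x^2}\phi+\Big(\Big(\kappa_\lambda-\frac{F_2}2\Big)\vartheta^2-\frac{F_1}2\Big)\frac{\psi_x^2}\phi .
\]
The first term of $g_\eta$ is at least $\mu u_x^2/(v\phi)$. The second term is dominated by an integrable function that does not depend on $\eta$. Integrating \eqref{eq:phi} over $\T$, we obtain
\[
\int_0^t\!\!\int\frac{\mu u_x^2}{v\phi}\ds\le A_t+M_t,
\]
where $A$ is continuous, adapted, nondecreasing and independent of $\eta$. By Lemma~\ref{lem:leng} and monotone convergence, almost surely $u_x=0$ a.e.\ on $\{\psi=0\}$, and $\one_{\{\psi>0\}}u_x^2/\psi$ is integrable.

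Dominated convergence now shows that $g_\eta\to g$ in $L^1$ and $\vartheta w_x\to w_x$ in $L^2$, in space and time. Letting $\eta\to0$ in \eqref{eq:phi} gives \eqref{eq:S}. Since $P=0$ a.e.\ on $\{\psi=0\}$, we have $\delta=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
The assumptions imply $0\le|P|^2-\psi_+g\le\delta$. Let $\nu=\sqrt g\,P/|P|$ if $P\ne0$, and $\nu=0$ otherwise. Then
\[
P=\sqrt{\psi_+}\,\nu+b,\qquad|\nu|^2\le g,\qquad\sqrt{\psi_+}\,|\nu|\le|P|,\qquad|b|=|P|-\sqrt{\psi_+g}\le\sqrt\delta .
\]
Define $\hat\nu$ and $\hat b$ in the same way, and set $j=\hat\psi_+^{1/2}\nu-\psi_+^{1/2}\hat\nu$. Then
\begin{align*}
|[P]|^2-[\psi][g]&=\delta+\hat\delta+\hat\psi g+\psi\hat g-2P\cdot\hat P\\
&\ge\hat\psi_+|\nu|^2+\psi_+|\hat\nu|^2-2(\psi_+\hat\psi_+)^{1/2}\nu\cdot\hat\nu-2|b||\hat P|-2|\hat b||P|-\hat\psi_-g-\psi_-\hat g\\
&\ge|j|^2-2\mathcal R .
\end{align*}
On the other hand,
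\[
\hat\psi P-\psi\hat P=(\psi_+\hat\psi_+)^{1/2}j+\hat\psi_+b-\psi_+\hat b-\hat\psi_-P+\psi_-\hat P .
\]
Hence $|\hat\psi P-\psi\hat P|^2\le C_L(|j|^2+\mathcal R)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
As a maximum of linear functions with bounded coefficients, $\Gamma_n$ is Lipschitz continuous. The choices $a=0$ and $a=n\sgn q$ show that $\Gamma_n\ge n^2s_-$. With $a=a_n(s,q)$ we have
\[
q^2-s\Gamma_n=(q-as)^2\ge0,
\]
and this vanishes if $|q|\le ns$. If $|q|>ns$, then $\Gamma_n=2n|q|-n^2s\ge n|q|$. In this case
\[
q^2\le n^{1/3}|q|+n^{-2/3}q^4\le n^{-2/3}(\Gamma_n+q^4),
\]
which proves \eqref{eq:gamma}.

Let $x_0$ be a point at which $\psi$, $q$ and $\Gamma_n(\psi,q)$ are differentiable, and let $a_0=a(x_0)$. The function $\Gamma_n(\psi,q)-2a_0q+a_0^2\psi$ is nonnegative and vanishes at $x_0$, so its derivative vanishes there. This is \eqref{eq:chain}.

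To prove \eqref{eq:coerc}, let $\Sigma(s,q)=\int_0^qa_n(s,z)z\,\dd z$. Explicitly,
\[
\Sigma(s,q)=\frac{q^3}{3s}\quad\text{if }|q|<ns,\qquad\Sigma(s,q)=\Big(\frac{nq^2}2-\frac{n^3s_+^2}6\Big)\sgn q\quad\text{otherwise}.
\]
Thus $\Sigma\in C^1(\R^2)$, with $\pa_q\Sigma=a_nq$ and $\pa_s\Sigma=-\frac13a_n^3s_+$. Since $\int\pa_x\Sigma(\psi,q)=0$,
\[
\int aqq_x=\frac13\int a^3\psi_+\psi_x\le\frac13\int a^2q\psi_x .
\]
The inequality holds because $|a\psi_+|\le|q|$ and $q\psi_x\ge0$. Using $q=b\psi_x$, we conclude that
\[
\int b\,(q_x-a\psi_x)^2=\int b\,q_x^2-2\int aqq_x+\int a^2q\psi_x\ge\int b\,q_x^2 .\qedhere
\]
\end{proof}

\end{document}
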